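\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lyn}{\mathcal{L}}
\newcommand{\rD}{\overline{\Delta}}

\title{A positive Schur basis for quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several bases for quasisymmetric functions have been proposed as analogues of the Schur basis, among them the quasisymmetric Schur functions of Haglund, Luoto, Mason, and van Willigenburg and the row-strict version of Mason and Remmel. Their products have negative coefficients. We construct an integral basis which contains every Schur function, is positive in the fundamental basis, and has nonnegative structure constants for the product, the coproduct, and plethysm. We then determine exactly which of five properties of the Schur basis can hold together in a monomial positive basis containing it. In particular, a monomial positive basis with positive products cannot both contain the Schur functions and be lexicographically triangular. Nor can it refine the Schur functions.
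\end{abstract}

\maketitle

\section{Introduction}

The ring $\QSym$ of quasisymmetric functions was defined by Gessel \cite{Ges} as a home for the generating functions of $P$-partitions. It is a Hopf algebra containing the ring $\Lambda$ of symmetric functions \cite{MalReu}, and much of its recent theory is an attempt to carry the Schur basis from $\Lambda$ to $\QSym$. Above all, one would like to carry over positivity. The product, coproduct, and plethysm
\begin{equation}\label{three}
s_\lambda s_\mu, \qquad \Delta s_\lambda, \qquad s_\nu[s_\lambda]
\end{equation}
all have nonnegative integer coefficients in the Schur basis, because Schur functions are irreducible characters of general linear groups. Gessel's fundamental basis has these three properties, but the only Schur functions in it are those of a single row or column.

Haglund, Luoto, Mason, and van Willigenburg \cite{HLMvW1} came closer to the Schur basis with the quasisymmetric Schur functions $\mathcal{S}_\alpha$. These \emph{refine} the Schur functions: $s_\lambda$ is the sum of the $\mathcal{S}_\alpha$ over all rearrangements $\alpha$ of $\lambda$. The products $s_\lambda\mathcal{S}_\alpha$ expand positively \cite{HLMvW2}, and so does the coproduct \cite{BLvW}, but products $\mathcal{S}_\alpha\mathcal{S}_\beta$ in general do not \cite{HLMvW1}. Mason and Remmel \cite{MR} sought a counterpart of the identity $\omega(s_\lambda)=s_{\lambda'}$. They found that it leads to a second refinement, the row-strict quasisymmetric Schur functions, and not to a permutation of the first. The dual immaculate functions \cite{BBSSZ} and the extended Schur functions \cite{AS}, which are dual to the shin basis \cite{CFLSX}, followed. The extended Schur functions even \emph{contain} the Schur functions. All of these bases have structure constants of both signs. In the polynomial setting from which $\mathcal{S}_\alpha$ arose, Hodges \cite{Hod} recently showed that a product of key polynomials need not be positive in Demazure atoms.

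Behind these constructions lies one question. Does $\QSym$ have a basis, containing or refining the Schur functions, in which the expansions (\ref{three}) remain positive? To our knowledge it has not been answered. We show that the answer is yes for bases that contain the Schur functions and no for monomial positive bases that refine them.

Our main result, Theorem \ref{main}, gives a $\ZZ$-basis $\{B_\gamma\}$ of $\QSym$, indexed by compositions, such that $B_\lambda=s_\lambda$ for every partition $\lambda$ and
\[
B_\beta B_\gamma, \qquad \Delta B_\gamma, \qquad s_\nu[B_\gamma]
\]
all expand positively. Each $B_\gamma$ is positive in the fundamental basis, and each structure constant for the product is a product of classical Littlewood--Richardson coefficients. Dually, the Schur functions lift to a basis of the noncommutative symmetric functions with positive product and positive coproduct.

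The closest earlier result is Hazewinkel's theorem \cite{Haz} that $\QSym$ is freely generated, under products and plethysm, by certain monomial quasisymmetric functions. It immediately gives a basis with positive products that contains the Schur functions, but the coproduct of that basis has negative terms already in degree three. (See \cite{LM} for another description of $\QSym$ over $\Lambda$.) Our contribution to the construction is to show that the generators can be changed so that all the negative terms disappear at once.

The new generators are given by a recursion. They are not canonical, and we do not have a tableau rule for the coproduct. The second half of the paper shows that the features one would expect of a canonical basis are in fact unattainable. We consider five properties of the Schur basis: positive products, positive coproducts, triangularity, conjugation symmetry, and positive Kronecker coproducts. Theorem \ref{classification} lists exactly which combinations of them occur for monomial positive bases containing the Schur functions.

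The paper is arranged as follows. Section \ref{background} fixes notation and states the two results on plethysm that we use. In Section \ref{construction} we define the functions $B_\gamma$ and prove that they form a basis, and in Section \ref{properties} we prove their positivity. Section \ref{triangular} treats triangular bases and refinements. In Section \ref{conjugation} we return to the conjugation problem of Mason and Remmel and complete the classification.

\section{Quasisymmetric functions and plethysm}\label{background}

We refer to \cite{GR, Mac} for the standard facts in this section. We write $\alpha\vDash n$, or $|\alpha|=n$, if $\alpha$ is a composition of $n$, and $\ell(\alpha)$ for its number of parts. Commas are omitted from subscripts. The concatenation of two compositions is $\alpha\cdot\beta$. Their \emph{sum} $\alpha+\beta$ is taken part by part, after padding the shorter one with zeros. The symbol $<$ denotes lexicographic order.

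The ring $\QSym=\bigoplus_n \QSym_n$ has the two $\ZZ$-bases
\[
M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k},
\qquad
F_\alpha=\sum_{\beta\text{ refines }\alpha}M_\beta .
\]
A function is \emph{monomial positive}, or \emph{$F$-positive}, if its coefficients in the corresponding basis are nonnegative. Products of $F$-positive functions are $F$-positive. Each coefficient of $M_\alpha$ in the fundamental basis is $0$ or $\pm1$. Each $F_\beta$ with $\beta\vDash n$ occurs in $M_1^n$, since its coefficient counts the permutations with a given descent set. Therefore
\begin{equation}\label{start}
M_\alpha+M_1^n \text{ is $F$-positive for every } \alpha\vDash n.
\end{equation}

The coproduct is the ring homomorphism $\Delta f=f(X,Y)$, where every variable of $X$ precedes every variable of $Y$. Thus $\Delta M_\alpha=\sum_{\beta\cdot\gamma=\alpha}M_\beta\otimes M_\gamma$. For $f$ homogeneous of positive degree we put $\rD f=\Delta f-f\otimes1-1\otimes f$. The graded dual of $\QSym$ is the algebra $\NSym$ of noncommutative symmetric functions, which is free on generators $H_1,H_2,\ldots$. The map dual to the inclusion $\Lambda\subset\QSym$ is the homomorphism $\chi:\NSym\to\Lambda$ with $\chi(H_n)=h_n$.

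All bases in this paper are homogeneous and contain $1$. A basis has \emph{positive products} if each product of two of its elements is a nonnegative combination of its elements. It has \emph{positive coproducts} if the coproduct of each element is a nonnegative combination of tensors of its elements.

Let $g$ be a power series of bounded degree with integer coefficients. The \emph{plethysm} $f\mapsto f[g]$ is the ring homomorphism on $\Lambda$ for which $p_k[g]$ is obtained from $g$ by raising every variable to the $k$-th power. If $g\in\QSym$ then $f[g]\in\QSym$. Checking on power sums shows that
\begin{equation}\label{deltapleth}
\Delta(f[g])=f[\Delta g].
\end{equation}
Given such series $z_1,\ldots,z_r$, let $\ZZ\langle z_1,\ldots,z_r\rangle$ and $\NN\langle z_1,\ldots,z_r\rangle$ be the sets of integer and of nonnegative integer combinations of the products
\[
s_{\lambda^1}[z_1]\cdots s_{\lambda^r}[z_r].
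\]

\begin{lemma}\label{closed}
Both of these sets are closed under addition, under multiplication, and under $h\mapsto s_\nu[h]$ for every partition $\nu$.
\end{lemma}

\begin{proof}
Suppose first that the $z_i$ are the sums of the variables in $r$ disjoint infinite alphabets. The first set is then $\Lambda^{\otimes r}$, which is closed under plethysm. The second consists of the characters of polynomial representations of a product of $r$ general linear groups, and such representations are closed under direct sums, tensor products, and Schur functors. For arbitrary $z_i$, apply the ring homomorphism $f_1\otimes\cdots\otimes f_r\mapsto f_1[z_1]\cdots f_r[z_r]$. It commutes with each $p_k[\,\cdot\,]$, and hence with all plethysms.
\end{proof}

A nonempty composition is \emph{Lyndon} if it is lexicographically smaller than each of its proper nonempty suffixes. Let $\Lyn$ be the set of Lyndon compositions whose parts have greatest common divisor $1$. Its elements of size at most four are $(1)$, $(1,2)$, $(1,3)$, and $(1,1,2)$.

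\begin{theorem}[Hazewinkel \cite{Haz}; see also {\cite[Chapter 6]{GR}}]\label{haz}
The ring $\QSym$ is a polynomial ring over $\ZZ$ in the elements $e_k[M_\alpha]$, where $k\ge1$ and $\alpha\in\Lyn$.
\end{theorem}

\begin{theorem}[Loehr--Warrington \cite{LW}]\label{lw}
For every partition $\lambda$ and composition $\alpha$, the plethysm $s_\lambda[F_\alpha]$ is $F$-positive.
\end{theorem}

Since $s_\lambda[f+g]=\sum c_{\mu\nu}^\lambda s_\mu[f]s_\nu[g]$, it follows that $s_\lambda[g]$ is $F$-positive whenever $g\in\QSym$ is $F$-positive.

\section{Lyndon--Schur functions}\label{construction}

\subsection{Compositions as families of partitions}

Every composition $\gamma$ is, in exactly one way, a concatenation of a weakly decreasing sequence of Lyndon compositions. Every Lyndon composition is, in exactly one way, obtained by multiplying all parts of some $\alpha\in\Lyn$ by an integer $k\ge1$. We denote this multiple by $k\alpha$. Let $\gamma[\alpha]$ be the partition which has one part equal to $k$ for each Lyndon factor of $\gamma$ equal to $k\alpha$. Then
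\[
\gamma\longmapsto(\gamma[\alpha])_{\alpha\in\Lyn}
\]
is a bijection from the compositions of $n$ to the families of partitions $(\lambda^\alpha)_{\alpha\in\Lyn}$ with $\sum_\alpha|\alpha|\,|\lambda^\alpha|=n$. If $\gamma$ is a partition, then its Lyndon factors are its parts. In that case $\gamma[(1)]=\gamma$ and all the other $\gamma[\alpha]$ are empty.

Given elements $g_\alpha\in\QSym_{|\alpha|}$ for $\alpha\in\Lyn$, we set
\begin{equation}\label{defB}
B_\gamma=\prod_{\alpha\in\Lyn}s_{\gamma[\alpha]}[g_\alpha].
\end{equation}
For example, $\gamma=(3,2,4,1,2,1)$ has Lyndon factors $(3)$, $(2,4)$, $(1,2)$, $(1)$, so $B_\gamma=s_{31}[g_1]\,s_{21}[g_{12}]$. Notice that $B_\gamma$ has degree $|\gamma|$ and involves only those $g_\alpha$ with $|\alpha|\le|\gamma|$. Also $B_\alpha=g_\alpha$ for $\alpha\in\Lyn$.

\begin{lemma}\label{basis}
Suppose that $g_\alpha$ is given for all $\alpha\in\Lyn$ with $|\alpha|\le n$, and that
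\begin{equation}\label{lower}
g_\alpha-M_\alpha\in\ZZ\langle g_\beta:|\beta|<|\alpha|\rangle
\end{equation}
for each such $\alpha$. Then $\{B_\gamma:\gamma\vDash m\}$ is a $\ZZ$-basis of $\QSym_m$ for every $m\le n$.
\end{lemma}

\begin{proof}
Let $R=\ZZ\langle g_\alpha:|\alpha|\le n\rangle$. By (\ref{lower}), $R$ contains $M_\alpha$ for each $\alpha\in\Lyn$ of size at most $n$. By Lemma \ref{closed} it contains all polynomials in the $e_k[M_\alpha]$ for these $\alpha$, so Theorem \ref{haz} shows that it contains $\QSym_m$. The degree $m$ part of $R$ is spanned by the $B_\gamma$ with $\gamma\vDash m$. Their number is the rank of $\QSym_m$, and so they form a basis.
\end{proof}

\subsection{The generators}

For a real number $d$, put $d^-=\max(-d,0)$. The idea is to cancel a negative term $-B_\beta\otimes B_\gamma$ in the coproduct of a generator by adding the product $B_\beta B_\gamma$ to that generator.

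\begin{definition}\label{generators}
Let $g_1=M_1$. Let $\alpha\in\Lyn$ have size $n\ge2$, and suppose that the generators of smaller size have been defined and satisfy (\ref{lower}). By Lemma \ref{basis} there are unique integers $d_{\beta\gamma}$ such that
\[
\rD(M_\alpha+M_1^n)=\sum_{\beta,\gamma}d_{\beta\gamma}\,B_\beta\otimes B_\gamma,
\]
where $\beta$ and $\gamma$ are nonempty and $|\beta|+|\gamma|=n$. Define
\begin{equation}\label{defg}
g_\alpha=M_\alpha+M_1^n+\sum_{\beta,\gamma}d_{\beta\gamma}^-\,B_\beta B_\gamma .
\end{equation}
The \emph{Lyndon--Schur functions} are the functions (\ref{defB}) built from these generators.
\end{definition}

By Lemma \ref{closed}, the new generator again satisfies (\ref{lower}), so the recursion continues. Lemma \ref{basis} now gives the following.

\begin{proposition}\label{isbasis}
The Lyndon--Schur functions form a $\ZZ$-basis of $\QSym$, and $B_\lambda=s_\lambda$ for every partition $\lambda$.
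\end{proposition}

Figure \ref{table} lists the first cases. For instance,
\[
\rD(M_{12}+M_1^3)=s_1\otimes(4s_2+2s_{11})+3(s_2+s_{11})\otimes s_1
\]
has no negative term. The sum in (\ref{defg}) is first needed in degree five. There
\[
\rD M_{122}=s_1\otimes(s_{22}-s_{211}+s_{1111})+(g_{12}-s_1^3)\otimes(s_2-s_{11}),
\]
and the only negative term which survives the addition of $\rD M_1^5$ is $-g_{12}\otimes s_{11}$. Hence $g_{122}=M_{122}+M_1^5+g_{12}s_{11}$.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{c||c|c|c|c}
$\gamma$ & $12$ & $13$ & $121$ & $112$\\
\hline
$B_\gamma$ & $M_{12}+M_1^3$ & $M_{13}+M_1^4$ & $s_1B_{12}$ & $M_{112}+M_1^4$
\end{tabular}
\end{center}
\caption{The Lyndon--Schur functions of degree at most four that are not Schur functions}\label{table}
\end{figure}

\section{Positivity of the Lyndon--Schur functions}\label{properties}

\subsection{Products, coproducts, and plethysm}

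\begin{theorem}\label{main}
The Lyndon--Schur functions form a $\ZZ$-basis of $\QSym$ which contains every Schur function and has the following properties.
\begin{enumerate}
\item It has positive products. In terms of Littlewood--Richardson coefficients,
\[
B_\beta B_\gamma=\sum_\delta\Big(\prod_{\alpha\in\Lyn}c_{\beta[\alpha],\,\gamma[\alpha]}^{\delta[\alpha]}\Big)B_\delta .
\]
\item It has positive coproducts.
\item If $h$ is a nonnegative integer combination of the $B_\gamma$, then so is $s_\nu[h]$ for every partition $\nu$.
\item Every $B_\gamma$ is $F$-positive.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{isbasis}. Part (1) holds because each map $f\mapsto f[g_\alpha]$ is a ring homomorphism, and part (3) is Lemma \ref{closed}.

For part (2), call an element of $\QSym\otimes\QSym$ positive if it is a nonnegative integer combination of the $B_\beta\otimes B_\gamma$. Apply Lemma \ref{closed} to the series $g_\alpha\otimes1$ and $1\otimes g_\alpha$, finitely many at a time. It shows that positive elements are closed under products and under every $s_\nu[\,\cdot\,]$. By (\ref{deltapleth}),
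\[
\Delta B_\gamma=\prod_{\alpha\in\Lyn}s_{\gamma[\alpha]}[\Delta g_\alpha].
\]
Thus $\Delta B_\gamma$ is positive as soon as $\Delta g_\alpha$ is positive for all $|\alpha|\le|\gamma|$.

We prove that $\Delta g_\alpha$ is positive by induction on $n=|\alpha|$. The case $n=1$ is clear. Let $n\ge2$, and let $\beta,\gamma$ be nonempty with $|\beta|+|\gamma|=n$. By the previous paragraph $\Delta B_\beta$ and $\Delta B_\gamma$ are positive. They contain the terms $B_\beta\otimes1$ and $1\otimes B_\gamma$, respectively. Multiplying, and discarding the components of bidegrees $(n,0)$ and $(0,n)$, we obtain
\[
\rD(B_\beta B_\gamma)=B_\beta\otimes B_\gamma+P_{\beta\gamma}
\]
with $P_{\beta\gamma}$ positive. The same reasoning, applied to (\ref{defg}), gives
\[
\rD g_\alpha=\sum_{\beta,\gamma}(d_{\beta\gamma}+d_{\beta\gamma}^-)\,B_\beta\otimes B_\gamma+\sum_{\beta,\gamma}d_{\beta\gamma}^-\,P_{\beta\gamma},
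\]
and both sums are positive. Since $g_\alpha=B_\alpha$ is a basis element, $\Delta g_\alpha$ is positive.

For part (4), Theorem \ref{lw} shows that $B_\gamma$ is $F$-positive whenever the generators of size at most $|\gamma|$ are. The generators are $F$-positive by (\ref{start}), (\ref{defg}), and induction.
\end{proof}

\begin{corollary}\label{dual}
The algebra $\NSym$ has a $\ZZ$-basis $\{B_\gamma^*\}$ with positive products and positive coproducts such that $\chi(B_\gamma^*)=s_\gamma$ if $\gamma$ is a partition and $\chi(B_\gamma^*)=0$ otherwise.
\end{corollary}

\begin{proof}
Take the dual basis. Duality exchanges products with coproducts, and the coefficient of $s_\lambda$ in $\chi(B_\gamma^*)$ is $\langle B_\gamma^*,B_\lambda\rangle$.
\end{proof}

Theorem \ref{main} also has a meaning in representation theory. Take a complex vector space $V_\alpha$ for each $\alpha\in\Lyn$, and send the irreducible polynomial functor $\bigotimes_\alpha\mathbb{S}_{\gamma[\alpha]}(V_\alpha)$ to $B_\gamma$. This identifies the Grothendieck ring of polynomial functors in the $V_\alpha$ with $\QSym$. By part (2), there is a polynomial functor $W_\alpha$ in two such families $V,V'$ whose class is $\Delta g_\alpha$, and by (\ref{deltapleth}) the substitution $V_\alpha\mapsto W_\alpha(V,V')$ induces the coproduct. For $\alpha=(1)$ it is the classical substitution $V\mapsto V\oplus V'$.

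\subsection{Other Hopf algebras}

If we give up integrality and plethysm, then the method applies to every commutative combinatorial Hopf algebra.

\begin{theorem}\label{extension}
Let $A\subseteq H$ be connected graded commutative Hopf algebras over $\QQ$, of finite dimension in each degree. Every basis of $A$ with positive products and coproducts is contained in a basis of $H$ with positive products and coproducts.
\end{theorem}

\begin{proof}
By the structure theorems in \cite{MM}, $A$ and $H$ are polynomial algebras, and their graded duals are the enveloping algebras of their Lie algebras of primitive elements. The surjection $H^*\to A^*$ is therefore surjective on primitive elements. Dually, the indecomposables of $A$ inject into those of $H$. So $H=A[f_1,f_2,\ldots]$ for homogeneous $f_i$ which are algebraically independent over $A$.

Working upward in degree, put $g_i=f_i+\sum d_{bb'}^-\,bb'$, where $\rD f_i=\sum d_{bb'}\,b\otimes b'$. Here $b$ and $b'$ run over the products of a basis element of $A$ with a monomial in the $g_j$ of smaller degree. This change of generators is triangular, so the products of basis elements of $A$ with monomials in all the $g_i$ form a basis of $H$. Its products are clearly positive. Its coproducts are positive by the induction used for Theorem \ref{main}(2).
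\end{proof}

For example, the Schur $Q$-functions have positive products and coproducts \cite[III.8]{Mac}. Hence they extend to a rational basis of Stembridge's algebra of peak quasisymmetric functions \cite{Ste} with the same two properties.

\section{Triangular bases and refinements}\label{triangular}

We call a basis $\{b_\alpha\}$ \emph{triangular} if $b_\alpha-M_\alpha$ is a combination of the $M_\beta$ with $\beta<\alpha$. This includes every basis which is unitriangular for the dominance order on compositions, such as the extended Schur basis. If a triangular basis contains $s_\lambda$, then $b_\lambda=s_\lambda$. The Lyndon--Schur basis is not triangular. We show that triangularity is compatible with positive coproducts but not with positive products.

\subsection{Coproducts in triangular bases}

\begin{theorem}\label{trico}
There is a triangular $F$-positive $\ZZ$-basis $\{C_\alpha\}$ of $\QSym$ which contains every Schur function and has positive coproducts.
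\end{theorem}

\begin{proof}
For $a\ge1$ define linear maps by $L_aM_\beta=M_{(a)\cdot\beta}$ and $K_aF_\beta=F_{(a)\cdot\beta}$. Let $U_a$ be the span of the $M_\beta$ with $\beta$ nonempty and $\beta_1<a$. Directly from the definitions,
\begin{equation}\label{Lfacts}
\begin{gathered}
K_af-L_af\in U_a,\qquad \rD U_a\subseteq U_a\otimes\QSym,\\
\Delta L_af=1\otimes L_af+(L_a\otimes1)\Delta f .
\end{gathered}
\end{equation}
Starting from $C_\emptyset=1$, we define the $C_\alpha$ in order of size and, for each size, in lexicographic order. Each will be $F$-positive, have a positive coproduct, and satisfy
\begin{equation}\label{head}
C_{(a)\cdot\beta}-L_aC_\beta\in U_a .
\end{equation}
By induction, (\ref{head}) implies triangularity. Triangularity implies in turn that $U_a$ is spanned by the $C_\delta$ with $\delta_1<a$.

If $\alpha=\lambda$ is a partition, put $C_\lambda=s_\lambda$. Condition (\ref{head}) holds because $s_\lambda=\sum_{k=1}^{\lambda_1}L_ks_{\lambda/(k)}$ and $s_{\lambda/(\lambda_1)}=s_{(\lambda_2,\lambda_3,\ldots)}$.

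Otherwise write $\alpha=(a)\cdot\beta$, and expand
\[
\rD K_aC_\beta=\sum_{\delta,\epsilon}d_{\delta\epsilon}\,C_\delta\otimes C_\epsilon .
\]
By (\ref{Lfacts}), the left side is congruent modulo $U_a\otimes\QSym$ to $(L_a\otimes1)(\Delta C_\beta-C_\beta\otimes1)$. By (\ref{head}) and the positivity of $\Delta C_\beta$, this is congruent to a nonnegative combination of tensors $C_{(a)\cdot\mu}\otimes C_\epsilon$. Thus $d_{\delta\epsilon}<0$ is possible only when $\delta_1<a$. In that case $C_{\delta\cdot\epsilon}$ has already been defined and lies in $U_a$. We may therefore put
\[
C_\alpha=K_aC_\beta+\sum_{\delta,\epsilon}d_{\delta\epsilon}^-\,C_{\delta\cdot\epsilon}.
\]
This function is $F$-positive and satisfies (\ref{head}).

It remains to check the coproduct. Order the pairs of compositions of sizes $|\delta|$ and $|\epsilon|$ lexicographically. By triangularity, the component of $\Delta C_{\delta\cdot\epsilon}$ in this bidegree is $M_\delta\otimes M_\epsilon$ plus smaller terms. Hence $C_\delta\otimes C_\epsilon$ has coefficient $1$ in $\Delta C_{\delta\cdot\epsilon}$, whose other coefficients are nonnegative by induction. Every negative $d_{\delta\epsilon}$ is therefore cancelled in $\rD C_\alpha$, and no new negative term appears.
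\end{proof}

\subsection{Products in triangular bases}

In this subsection $f\le g$ means that $g-f$ is monomial positive, and $f\equiv g$ means that $f$ and $g$ agree when $x_4=x_5=\cdots=0$. We abbreviate $x_1^ix_2^jx_3^k$ to $x^{ijk}$ and write $[ijk]f$ for its coefficient in $f$. The obstruction is detected by the linear functional
\[
\varphi(f)=[123]f-[132]f-[213]f .
\]

\begin{theorem}\label{triprod}
No monomial positive triangular basis of $\QSym$ which contains every Schur function has positive products.
\end{theorem}

\begin{proof}
Suppose that $\{b_\alpha\}$ is such a basis with positive products. The lexicographically leading monomial of $b_\alpha$ is $x^\alpha$, and leading monomials multiply. So $b_\alpha b_\beta$ is $b_{\alpha+\beta}$ plus a nonnegative combination of basis elements with smaller indices. In particular,
\begin{equation}\label{upper}
b_{\alpha+\beta}\le b_\alpha b_\beta .
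\end{equation}
Triangularity gives constants $a,c\ge0$ such that
\begin{gather*}
b_{12}\equiv x^{120}+x^{102}+x^{012}+c\,x^{111},\qquad
b_{121}\equiv x^{121}+a\,x^{112},\\
b_{113}\equiv x^{113},\qquad b_{1121}\equiv b_{1112}\equiv0 .
\end{gather*}
Let $u=s_{11}b_{121}$. Then
\begin{equation}\label{u}
u\equiv x^{231}+(1+a)\,x^{222}+a\,x^{213}+x^{132}+a\,x^{123},
\end{equation}
so $\varphi(u)=-1$. Some $b_\gamma$ occurring in $u$ must therefore satisfy $\varphi(b_\gamma)<0$. It contains $x^{132}$ or $x^{213}$, which forces $132\le\gamma\le231$. The compositions of $6$ in this range are
\[
132,\quad141,\quad15,\quad21111,\quad2112,\quad2121,\quad213,\quad2211,\quad222,\quad231 .
\]
The elements $b_{141}$ and $b_{15}$ do not occur in $u$, since their leading monomials are absent from (\ref{u}). The elements $b_{21111}$, $b_{2211}$, and $b_{222}$ are Schur functions with no exponent equal to $3$. By (\ref{upper}) we have $b_{2112}\le s_1b_{1112}\equiv0$ and $b_{2121}\le s_1b_{1121}\equiv0$. Three cases remain.

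Suppose that $\gamma=132$. Then $[132]b_\gamma=1$, and no monomial of $b_\gamma$ is divisible by $x_1^2$. In particular $[213]b_\gamma=0$. Since $s_{332}\le s_2b_{132}$, we get
\[
1\le[323](s_2b_{132})=[123]b_{132}.
\]
Thus $\varphi(b_\gamma)\ge0$.

Suppose that $\gamma=213$. From $b_{213}\le s_1b_{113}$ we get $b_{213}\equiv x^{213}+y\,x^{123}+z\,x^{114}$ for some $y$ and $z$. Now $s_{433}\le s_{22}b_{213}$, and $s_{22}$ has no exponent larger than $2$. Therefore
\[
1\le[343](s_{22}b_{213})=y,
\]
and $\varphi(b_\gamma)=y-1\ge0$.

Finally suppose that $\gamma=231$. Then
\begin{equation}\label{slide}
b_{231}\le s_{111}b_{12}\equiv x^{231}+x^{213}+x^{123}+c\,x^{222},
\end{equation}
so $[132]b_\gamma=0$ and $[213]b_\gamma\le1$. Of the four monomials in (\ref{slide}), only $x^{123}$ divides $x^{133}$. Since $s_{331}\le s_1b_{231}$, we get
\[
1\le[133](s_1b_{231})=[123]b_{231}.
\]
Again $\varphi(b_\gamma)\ge0$, and we have a contradiction.
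\end{proof}

Mason and Remmel \cite{MR} work with a different order, in which $\beta<_r\alpha$ if the partition rearranging $\beta$ is strictly dominated by the one rearranging $\alpha$, or if these partitions agree and $\beta<\alpha$. The same functional applies to it.

\begin{proposition}\label{sorted}
Let $\{b_\alpha\}$ be a basis containing every Schur function, such that $b_\alpha-M_\alpha$ is a combination of the $M_\beta$ with $\beta<_r\alpha$. Then it cannot have both positive products and positive coproducts.
\end{proposition}

\begin{proof}
Suppose that it has both. Each $b_\alpha(x_1,0,0,\ldots)$ is $0$ or $x_1^{|\alpha|}$, so iterating the coproduct shows that the basis is monomial positive. The formulas for $b_{12}$ and $b_{121}$ above still hold, and $b_{112}\equiv x^{112}$. As before, some $b_\gamma$ occurring in $u$ has $\varphi(b_\gamma)<0$. Now $\gamma\ge_r132$, so $\gamma$ has at most three parts, and (\ref{u}) leaves only $\gamma=231$, $213$, or $132$.

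The monomial $x^{231}$ of $s_{111}b_{12}$ can come only from $b_{231}$. Likewise the monomial $x^{213}$ of $s_{11}b_{112}\equiv x^{222}+x^{213}+x^{123}$ can come only from $b_{213}$. Neither product contains $x^{132}$, so neither $b_{231}$ nor $b_{213}$ contains it. By positivity of the coproduct, the coefficient of $x_3^3$ in any $b_\gamma(x_1,x_2,x_3)$ with $\gamma\vDash6$ is a nonnegative combination of Schur polynomials in $x_1,x_2$ and of $b_{12}(x_1,x_2)=x_1x_2^2$. Hence $[123]b_\gamma\ge[213]b_\gamma$. This rules out $231$ and $213$.

For $\gamma=132$, triangularity gives $[213]b_\gamma=[114]b_\gamma=0$. The coefficient of $x_1$ in $b_\gamma(x_1,x_2,x_3)$ is a nonnegative combination of the $b_\beta(x_2,x_3)$ with $\beta\vDash5$ and $\beta\ne14$. Among these, only Schur polynomials can contain $x_2^3x_3^2$. Hence $[123]b_\gamma\ge[132]b_\gamma$, which rules out the last case.
\end{proof}

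\subsection{Bases which refine the Schur functions}

A basis \emph{refines} the Schur functions if it is a disjoint union of blocks $\mathcal{B}_\lambda$, one for each partition, such that $s_\lambda$ is the sum of the elements of $\mathcal{B}_\lambda$. We make no assumption on the sizes of the blocks. The next result shows that the negative terms in products of quasisymmetric Schur functions, whether column-strict or row-strict, cannot be removed by choosing other tableaux.

\begin{theorem}\label{refine}
No monomial positive $\ZZ$-basis of $\QSym$ which refines the Schur functions has positive products.
\end{theorem}

\begin{proof}
Suppose that one does. Call a basis element $b$ \emph{visible} if $b(x_1,x_2,0,\ldots)\ne0$. By monomial positivity, a visible element lies in a block $\mathcal{B}_\lambda$ with $\ell(\lambda)\le2$.

Suppose that $\mathcal{B}_\lambda$ has two distinct visible elements $b$ and $b'$. Their product is nonzero in two variables, so it contains a visible element $b''\in\mathcal{B}_\nu$ with coefficient at least $1$. The square $s_\lambda^2$ is $2bb'$ plus other products of basis elements, so $b''$ has coefficient at least $2$ in $s_\lambda^2$. But that coefficient is $c_{\lambda\lambda}^\nu$. It is at most $1$ by the Clebsch--Gordan rule, because $\lambda$ and $\nu$ have at most two rows.

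Each block therefore has at most one visible element, and in two variables that element equals $s_\lambda(x_1,x_2)$. It follows that every quasisymmetric function is symmetric in two variables, which is false for $M_{12}$.
\end{proof}

\section{Conjugation and the Kronecker coproduct}\label{conjugation}

\subsection{Conjugating compositions}

Define the conjugate $\gamma'$ of a composition $\gamma$ by requiring $\gamma'[\alpha]$ to be the conjugate partition of $\gamma[\alpha]$ for every $\alpha\in\Lyn$. This involution extends the conjugation of partitions. By Theorem \ref{main}(1), the map $B_\gamma\mapsto B_{\gamma'}$ is a ring automorphism of $\QSym$ which extends $\omega:\Lambda\to\Lambda$. As far as multiplication is concerned, this is a duality of the kind sought in \cite{MR}, and it needs only one basis.

The extension of $\omega$ used in \cite{MR} is a different one. It is the antipode up to sign, so it is also a coalgebra anti-automorphism. No extension which respects the coproduct can permute a basis containing the Schur functions.

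\begin{proposition}\label{noconj}
Let $\theta$ be a graded coalgebra automorphism or anti-automorphism of $\QSym$ whose restriction to $\Lambda$ is $\omega$. Then $\theta$ permutes no basis which contains $s_{22}$.
\end{proposition}

\begin{proof}
We work over $\QQ$. Choose $P_n\in\NSym$ of degree $n$ with $\chi(P_n)=p_n$. The $P_n$ generate $\NSym$ freely, and the kernel of $\chi$ lies in the span of the products of two or more of them. The dual map $\theta^*$ is an algebra automorphism or anti-automorphism satisfying $\chi\theta^*=\omega\chi$. Hence $\theta^*P_n=(-1)^{n-1}P_n$ plus longer products. For $\alpha\vDash4$, it follows that $\theta^*$ sends $P_{\alpha_1}\cdots P_{\alpha_k}$ to $(-1)^k$ times the same product or its reversal, plus longer products.

The trace of $\theta$ on $\QSym_4$ is therefore the sum of $(-1)^{\ell(\alpha)}$ over all $\alpha\vDash4$ in the first case, and over the palindromes $4$, $22$, $121$, $1111$ in the second. Both sums are zero. If $\theta$ permuted a basis containing $s_{22}$, then its trace would count the fixed basis elements, and $s_{22}$ is fixed.
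\end{proof}

\subsection{The five properties}

The \emph{Kronecker coproduct} of $f\in\QSym$ is $f(XY)$, where the variables $x_iy_j$ are ordered lexicographically by $(i,j)$; see \cite{Ges}. On Schur functions its coefficients are the Kronecker coefficients, which are nonnegative.

\begin{proposition}\label{nokron}
Every basis of $\QSym$ containing the Schur functions has a negative structure constant for the Kronecker coproduct.
\end{proposition}

\begin{proof}
In degree three the basis consists of the Schur functions and one element $b=cM_{12}+f$, with $c\ne0$ and $f$ symmetric. We have
\[
M_{12}(XY)=M_{12}(X)\,p_1(Y)p_2(Y)+p_3(X)M_{12}(Y).
\]
So $b(XY)$ equals $b(X)\,p_1(Y)p_2(Y)$ plus terms that are symmetric in $X$. Since $p_1p_2=s_3-s_{111}$, the coefficient of $b\otimes s_{111}$ is $-1$.
\end{proof}

The Schur basis of $\Lambda$ has the analogue of each of the following properties of a basis of $\QSym$.
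\begin{itemize}
\item[(P)] It has positive products.
\item[(C)] It has positive coproducts.
\item[(T)] It is triangular.
\item[(W)] It is permuted by a graded coalgebra automorphism or anti-automorphism which extends $\omega$.
\item[(K)] Its Kronecker coproduct has nonnegative structure constants.
\end{itemize}

\begin{theorem}\label{classification}
A set of these five properties is enjoyed by some monomial positive $\ZZ$-basis of $\QSym$ containing every Schur function if and only if it is a subset of $\{\mathrm{P},\mathrm{C}\}$ or of $\{\mathrm{C},\mathrm{T}\}$. Both maximal sets are attained by $F$-positive bases, and the first by a basis which also has positive plethysm.
\end{theorem}

\begin{proof}
Propositions \ref{noconj} and \ref{nokron} exclude (W) and (K), and Theorem \ref{triprod} excludes (P) together with (T). The two maximal sets are attained in Theorems \ref{main} and \ref{trico}.
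\end{proof}

\end{document}
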